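# Toeplitz low-rank approximation with optimal rank and near-optimal query complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\tilde O(k/\varepsilon)$ non-adaptive entry queries to any Toeplitz matrix $T$ suffice to find a Toeplitz matrix $X$ with $\|T-X\|_F\le(1+\varepsilon)\|T-T_k\|_F$. The rank of $X$ is $O(k)$ if $T$ is positive semidefinite (PSD), and $O(k\log(2/\varepsilon))$ in general. Both ranks are optimal up to constants, and the query bound is optimal up to logarithms. The best previous $(1+\varepsilon)$ result required $T$ to be PSD, used $\tilde O(k^2\log(1/\delta)/\varepsilon^6)$ queries, and had an additive error $\delta\|T\|_F$. The main structural tool is a dimension-free Adamyan–Arov–Krein theorem for finite matrices.

## 1. Introduction

Throughout, $T\in\mathbb C^{d\times d}$ is Toeplitz, $d\ge2$, $k\ge1$, and $\varepsilon,\delta\in(0,1)$. The singular values of $T$ are $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros. We write $T_k$ for a best rank-$k$ approximation, $\tau_k=\|T-T_k\|_F$, and $\|\cdot\|$ for the spectral norm. The set of Toeplitz matrices of rank at most $r$ is $\mathcal T_r$. Logarithms are to base 2, and $C$ denotes absolute constants.

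### Previous results

Kapralov, Lawrence, Makarov, Musco and Sheth [1] proved the following for real PSD $T$. With $\tilde O(k^2\log(1/\delta)/\varepsilon^6)$ queries, one can find a Toeplitz $X$ of rank $O(k\log^8 d\,\log(d/\delta)/\varepsilon)$ such that
$$\|T-X\|_F\le(1+\varepsilon)\tau_k+\delta\|T\|_F .$$
Musco and Sheth [2] obtained sublinear running time and robustness to noise. Their result is also for PSD $T$. It has error $C\tau_k+\delta\|T\|_F$, and its rank and query count are $\mathrm{poly}(k,\log(d/\delta))$. To my knowledge these are the best known bounds.

Several related results hold under other assumptions.

- For *infinite* Hankel matrices, the Adamyan–Arov–Krein (AAK) theorem [3] gives a structured rank-$k$ approximation with spectral error $\sigma_{k+1}$.
- For finite PSD Hankel matrices $H$, Kapralov, Musco and Sheth [4] obtain structured rank $O(\log d\log(1/\delta))$ with additive error $\delta\|H\|$.
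- Fannjiang and Li [5] treat perturbations of low-rank Toeplitz matrices with separated frequencies. Chen and Chi [6] complete low-rank Hankel matrices under an incoherence assumption.
- For the related problem of interpolating $k$-Fourier-sparse signals, recent work achieves $\tilde O(k^2)$ samples; see the account in [7].

### New results

Put $q_0=k\log^2d\,\log^2(2k\log d)$.

**Theorem 1 (algorithms).** Each of the following is achieved with probability at least $0.97$ by an algorithm making non-adaptive entry queries.

| | Input | Queries | Output $X$ | Guarantee |
|---|---|---|---|---|
| (a) | PSD Toeplitz | $O(q_0+\frac k\varepsilon\log^2d)$ | Toeplitz, rank $O(k)$ | $\Vert T-X\Vert_F\le(1+\varepsilon)\tau_k$ |
| (b) | any Toeplitz | $O(q_0+\frac k\varepsilon\log^2d\log^2\frac2\varepsilon)$ | Toeplitz, rank $O(k\log\frac2\varepsilon)$ | $\Vert T-X\Vert_F\le(1+\varepsilon)\tau_k$ |
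| (c) | any Toeplitz | $O(q_0+\frac k{\varepsilon^2}\log^2d)$ | unstructured, rank $\le k$ | $\Vert T-X\Vert_F\le(1+\varepsilon)\tau_k$ |
| (d) | any Toeplitz | $O(q_0+\delta^{-2}\log^2d)$ | Toeplitz, rank $O(k)$ | $\Vert T-X\Vert\le C\sigma_{k+1}+\delta\tau_k$ |

**Theorem 2 (existence).** Let $C_0=4000$.

- (a) Some $S\in\mathcal T_{C_0k}$ satisfies $\|T-S\|\le C_0\sigma_{k+1}$. If $T$ is Hermitian, $S$ can be taken Hermitian.
- (b) Some Toeplitz $S$ of rank $O(k\log(2/\varepsilon))$ satisfies $\|T-S\|_F^2\le(1+\varepsilon)\tau_k^2$.
- (c) If $T$ is PSD, some Toeplitz $S$ of rank $O(k)$ satisfies $\|T-S\|_F\le\tau_k$.

**Theorem 3 (lower bounds).** Parts (b) and (c) apply to adaptive randomized algorithms with success probability $2/3$.

- (a) Let $\varepsilon\le1/2$ and $d\ge3k/\varepsilon$. There is a real symmetric Toeplitz $T$ such that every Toeplitz $S$ with $\|T-S\|_F\le(1+\varepsilon)\tau_k$ has rank at least $k(\lfloor\log(1/\varepsilon)\rfloor-18)/9$.
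- (b) Let $k$ be even, $\varepsilon\le1/200$ and $d\ge(Ck/\varepsilon)^5$. On real symmetric Toeplitz inputs, finding any $X$ of rank at most $\sqrt d$ with $\|T-X\|_F\le(1+\varepsilon)\tau_k$ takes $\Omega(k/\varepsilon)$ queries. If $X$ must have rank at most $k$, it takes $\Omega(k/\varepsilon^2)$. On PSD inputs both bounds hold after division by $\log d$.
- (c) Let $\alpha\ge1$ and $\delta\le1/4$. On PSD Toeplitz inputs, achieving $\|T-X\|\le\alpha\sigma_{k+1}+\delta\|T\|_F$ takes $\Omega(\min\{d/\alpha^2,\delta^{-2}\}/\log d)$ queries.

These theorems answer open problem 1 of [1], on the additive term and the minimum rank. They answer the existence and query parts of problems 3 and 4, on the spectral norm and non-PSD inputs. They also answer the question in §1.1 of [1] about output rank exactly $k$.

If $T$ is real symmetric, a Toeplitz output can be made real symmetric by averaging $X,\bar X,X^{\mathsf T},X^*$. This at most quadruples the rank and does not increase the error. By reversing rows, the results for general $T$ also hold for square Hankel matrices.

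**Limitations.** As in [1], we bound queries rather than time. Parts (a), (b) and (d) of Theorem 1 end with an exact minimization over $\mathcal T_r$, for which we give no efficient method. We therefore do not improve the running time of [2]. The constants in Theorem 2(b),(c) are absolute but very large.

## 2. Preliminaries

Indices run from $0$ to $d-1$. Let $\langle X,Y\rangle=\operatorname{tr}(Y^*X)$, and let $\|\cdot\|_*$ be the nuclear norm. If $\operatorname{rank}Y\le r$, then
$$\sigma_{i+r}(X+Y)\le\sigma_i(X),\qquad |\langle X,Y\rangle|\le\|X\|\,\|Y\|_*\le\sqrt r\,\|X\|\,\|Y\|_F .$$

For $|t|<d$, let $J_t$ be the indicator matrix of the diagonal $a-b=t$. Its length is $\ell_t=d-|t|$. Let $X[t]=\langle X,J_t\rangle$ be the *sum* of $X$ along that diagonal. The orthogonal projection onto Toeplitz matrices is
$$PX=\sum_t \frac{X[t]}{\ell_t}J_t .$$
Put $v(z)=(1,z,\dots,z^{d-1})^{\mathsf T}$. For $z\ne0$, put $\Gamma(z)=(z^{a-b})_{a,b}=v(z)v(1/\bar z)^*\in\mathcal T_1$.

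**Lemma 4.** For every matrix $X$ there are coefficients $c_\zeta$, indexed by the $2d$-th roots of unity, such that $X[t]=\sum_\zeta c_\zeta\zeta^t$ for all $|t|<d$ and $\sum_\zeta|c_\zeta|\le\|X\|_*$.

*Proof.* Take $c_\zeta=\frac1{2d}\sum_tX[t]\zeta^{-t}=\frac1{2d}v(\zeta)^*Xv(\zeta)$ and use Fourier inversion. Since $\sum_\zeta v(\zeta)v(\zeta)^*=2dI$, Cauchy–Schwarz gives $\sum|c_\zeta|\le\|x\|\|y\|$ when $X=xy^*$. Sum this over a singular value decomposition of $X$. ∎

Beyond textbook facts, we use two published results.

**Fact A** (Montgomery–Vaughan; see [8]). Suppose $\theta_1,\dots,\theta_n\in\mathbb R/\mathbb Z$ are pairwise at distance at least $2/d$, and $V$ has columns $v(e^{2\pi i\theta_j})$. Then $\frac d2I\preceq V^*V\preceq\frac{3d}2I$.

**Fact B** ([9, Theorem 1.1]). There are absolute constants $\gamma_0,c_0,c_1>0$ with the following property. Let $\xi_1,\dots,\xi_m$ be independent copies of a random vector $\xi\in\mathbb C^N$ with $\|\xi\|_\infty\le K$. Let $\mathcal F\subseteq\{f:\|f\|_1\le\sqrt s\}$ and $0<\gamma<\gamma_0$. Suppose $m\ge c_0K^2\gamma^{-2}s\log(eN)\log^2(sK^2/\gamma)$. Then, with probability at least $1-2\exp(-\gamma^2m/(sK^2))$,
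$$\sup_{f\in\mathcal F}\Big|\frac1m\sum_i|\langle f,\xi_i\rangle|^2-\mathbb E|\langle f,\xi\rangle|^2\Big|\le c_1\gamma\Big(1+\sup_{f\in\mathcal F}\mathbb E|\langle f,\xi\rangle|^2\Big).$$

## 3. A finite AAK theorem

Bucketing the frequencies of a Vandermonde decomposition is the approach of [1]. There, a bucket may contain many frequencies, and compressing them causes the additive error. We instead decompose $T$ plus a multiple of the identity. After removing $O(k)$ frequencies, every bucket then contains at most one, so no compression is needed.

We begin with an indefinite form of Szegő quadrature. The construction is classical; compare [10].

**Lemma 5.** A dense set of Hermitian Toeplitz matrices $A$ can be written as $A=\sum_{i=1}^dw_i\Gamma(z_i)$, with distinct nonzero $z_i$ and nonzero $w_i$. The set of pairs $(z_i,w_i)$ is invariant under $(z,w)\mapsto(1/\bar z,\bar w)$.

*Proof.* Write $A=\sum_ta_tJ_t$. Define a linear functional on $\operatorname{span}\{z^t:|t|<d\}$ by $\mathcal L(z^t)=a_t$. With $f^\sharp(z)=\overline{f(1/\bar z)}$, we have $\mathcal L(f^\sharp)=\overline{\mathcal L(f)}$.

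Let $q$ be the polynomial with coefficient vector $\operatorname{adj}(A^{\mathsf T})e_{d-1}$, and let $\tilde q=z^{d-1}q^\sharp$. Then $\mathcal L(z^{-j}q)=0$ for $0\le j\le d-2$. Applying $\sharp$ gives $\mathcal L(z^{-j}\tilde q)=0$ for $1\le j\le d-1$.

Consider $\det A$, the coefficient of $z^{d-1}$ in $q$, and the resultant of $zq$ and $\tilde q$ (with formal degrees $d$ and $d-1$). These are polynomials in the real parameters of $A$. All three are nonzero at $A=I$, where $q=z^{d-1}$ and $\tilde q=1$. Hence all three are nonzero on a dense set.

For such $A$, the rational function $zq/\tilde q$ has degree $d$ and fixes $0$ and $\infty$. Choose a non-critical value $\omega$ of it with $|\omega|=1$. Then $p=zq-\omega\tilde q$ has $d$ distinct nonzero roots $z_i$. Since $z^dp^\sharp=-\bar\omega p$, the roots are invariant under $z\mapsto1/\bar z$.

The functions $z^{-j}p$ with $1\le j\le d-1$ span the kernel of the surjection $f\mapsto(f(z_i))_i$, and $\mathcal L$ annihilates them. So $\mathcal L(f)=\sum_iw_if(z_i)$ for unique weights $w_i$, which gives the decomposition. Uniqueness and the symmetry of $\mathcal L$ give the invariance. No weight vanishes, because $A$ has rank $d$. ∎

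**Proof of Theorem 2(a).** First let $T$ be Hermitian. If $\sigma_{k+1}=0$, take $S=T$. Otherwise scale so that $\sigma_{k+1}=1$. Choose $A$ as in Lemma 5 with $\|A-T-3I\|\le1$. All but at most $k$ eigenvalues of $A$ lie in $[1,5]$. We remove terms from its decomposition in three steps.

*Step 1: remove the terms that are not PSD.* We have $A=VWV^*$, where $V=[v(z_i)]$ is invertible. The matrix $W$ is block diagonal. It has a real $1\times1$ block $w_i$ for each node on the unit circle, and a block $\left(\begin{smallmatrix}0&w\\\bar w&0\end{smallmatrix}\right)$ for each pair of nodes off the circle.

By Sylvester's law of inertia, there are at most $k$ negative weights and off-circle pairs in total. Remove these terms, of which there are at most $2k$. What remains is $UU^*$, where $U$ has $n\le d$ columns $\sqrt{w_i}\,v(z_i)$ with $w_i>0$ and $|z_i|=1$. Since $UU^*-A$ has rank at most $2k$, interlacing gives:

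> $(*)$ Every principal submatrix of $U^*U$ has at most $3k$ eigenvalues above $5$ and at most $3k$ eigenvalues below $1$.

*Step 2: few nodes share an arc.* Partition the circle into $32d$ equal arcs. Suppose $h$ of them contain remaining nodes. We claim that
$$n\le h+6k. \tag{1}$$
The proof uses the rational-function method of Beckermann and Townsend [11].

Define $Z$ by $Z(x_0,\dots,x_{d-1})=(x_1,\dots,x_{d-1},2x_0)$, and let $\Lambda=\operatorname{diag}(z_i)$ be the $n\times n$ matrix of remaining nodes. Only the last row of $ZU-U\Lambda$ is nonzero. Put $\rho=2^{1/d}$ and $D=\operatorname{diag}(\rho^a)_{0\le a<d}$. Then $D^{-1}ZD$ is $\rho$ times the cyclic shift, and $\|D\|\|D^{-1}\|\le2$.

Pick a point $u_j$ in each occupied arc, and put
$$\phi_j(z)=\frac{\rho(z-u_j)}{\rho^2-\bar u_jz},\qquad\psi=\phi_1\cdots\phi_h .$$
Each factor has modulus $1$ on $|z|=\rho$. So $D^{-1}\psi(Z)D$ is unitary, and $\|\psi(Z)^{-1}\|\le2$. On the unit circle each factor has modulus at most $1$. On its own arc,
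$$|\phi_j|\le\frac{2\pi/(32d)}{\rho-\rho^{-1}}\le\frac{\pi}{32\ln2}<\frac16 .$$
Hence $\|\psi(\Lambda)\|\le1/6$. Direct expansion gives
$$\phi_j(Z)U-U\phi_j(\Lambda)=\rho(\rho^2-1)(\rho^2-\bar u_jZ)^{-1}(ZU-U\Lambda)(\rho^2-\bar u_j\Lambda)^{-1},$$
which has rank at most one. By telescoping, $\psi(Z)U-U\psi(\Lambda)$ has rank at most $h$. Therefore, using $(*)$,
$$\sigma_{h+3k+1}(U)\le\sigma_{3k+1}\big(\psi(Z)^{-1}U\psi(\Lambda)\big)\le\sqrt5/3<1 .$$
So $U^*U$ has at least $n-h-3k$ eigenvalues below $1$, and $(*)$ gives (1). Remove at most $6k$ terms so that each arc contains at most one node.

*Step 3: few nodes are heavy.* Greedily colour the arcs with $129$ colours, so that arcs at cyclic distance at most $64$ have different colours. Nodes of the same colour then satisfy the hypothesis of Fact A.

Within one colour, the columns of $U$ with $dw_i>10$ have a Gram matrix whose eigenvalues all exceed $5$. By $(*)$ there are at most $3k$ of them, and we remove them. By Fact A again, the remaining terms of that colour sum to a matrix of norm at most $15$.

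Let $S$ be the sum of all removed terms. It is Hermitian and Toeplitz, with rank at most $2k+6k+387k=395k$. Moreover,
$$\|T-S\|\le\|T-A\|+\|A-S\|\le4+129\cdot15<2000 .$$

For general $T$, consider the Hermitian Toeplitz matrices $(T+T^*)/2$ and $(T-T^*)/(2i)$. Each has $(2k+1)$-st singular value at most $\sigma_{k+1}$. Apply the above to both, with $2k$ in place of $k$. ∎

## 4. Existence in the Frobenius norm

For a matrix $R$, define
$$G_r(R)=\max_{\operatorname{rank}X\le r,\ \|X\|_F\le1}|\langle R,X\rangle|,\qquad g_m(R)=\max_{Y\in\mathcal T_m,\ \|Y\|_F\le1}|\langle R,Y\rangle| .$$
Then $G_r(R)^2=\sum_{i\le r}\sigma_i(R)^2$. Since $\mathcal T_m$ is closed and invariant under scaling,
$$\min_{Y\in\mathcal T_m}\|R-Y\|_F^2=\|R\|_F^2-g_m(R)^2. \tag{2}$$

We compare $G$ with $g$. The tools are Maurey's empirical method [12] and a dyadic decomposition in the spirit of Peller and Rochberg [13]. For Toeplitz $Y$, let $\|Y\|_{\mathcal A}$ be the infimum of $\sum_i\|Y_i\|_F$ over finite decompositions $Y=\sum_iY_i$ with $Y_i\in\mathcal T_1$.

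**Lemma 6.** $|\langle R,Y\rangle|\le g_m(R)\,\big(\|Y\|_F^2+\|Y\|_{\mathcal A}^2/m\big)^{1/2}$.

*Proof.* Fix a decomposition and put $a=\sum\|Y_i\|_F$. Draw $aY_i/\|Y_i\|_F$ with probability $\|Y_i\|_F/a$, and let $Y'\in\mathcal T_m$ be the average of $m$ independent draws. Then $\mathbb EY'=Y$ and $\mathbb E\|Y'\|_F^2\le\|Y\|_F^2+a^2/m$. Take expectations in $|\langle R,Y'\rangle|\le g_m(R)\|Y'\|_F$. ∎

**Lemma 7.** For an integer $N\ge1$, let $I_N=\{t:\ \ell_t\ge N,\ d-t\le5N\}$. If $X$ or $X^{\mathsf T}$ is supported on the diagonals in $I_N$, then $\|PX\|_{\mathcal A}\le C\|X\|_*$.

*Proof.* By transposition we may assume this holds for $X$. For $|z|=1$, put
$$E_z=N^{-1}\sum_te^{-(d-t)/N}z^tJ_t\in\mathcal T_1 .$$
Since $\ell_t\le d-t$, we have $\|E_z\|_F^2\le N^{-2}\sum_{w\ge1}we^{-2w/N}\le1$.

The set $I_N$ is an interval of at most $4N+1$ integers. On it, $f(t)=Ne^{(d-t)/N}/\ell_t$ is bounded by $C$ and has increments at most $C/N$. Extend $f$ by linear interpolation to a $6N$-periodic sequence with the same properties. Write $f(t)=\sum_{-3N<j\le3N}f_j\omega^{jt}$, where $\omega=e^{2\pi i/(6N)}$.

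Parseval's identity for the increments gives $\sum j^2|f_j|^2\le C$. Also $|f_0|\le C$. So $\sum|f_j|\le C$ by Cauchy–Schwarz.

Since $X[t]=0$ outside $I_N$, for every $|t|<d$ we have $X[t]/\ell_t=N^{-1}e^{-(d-t)/N}f(t)X[t]$. With the coefficients of Lemma 4, this says $PX=\sum_{j,\zeta}f_jc_\zeta E_{\omega^j\zeta}$. The bound follows. ∎

**Proposition 8.** Let $R$ be Toeplitz and let $r,L\ge1$ be integers.

- (a) $G_r(R)\le C\,g_{rL}(R)+C\,2^{-L/2}\|R\|_F$.
- (b) If $R$ is Hermitian with positive and negative parts $R_\pm$, then $G_r(R)\le3g_r(R)+2\|R_-\|_F$.

*Proof.* (a) Let $\operatorname{rank}X\le r$ and $\|X\|_F\le1$. Split the rows and the columns into $[0,n)$ and $[n,d)$, where $n=\lfloor d/2\rfloor$. The two diagonal blocks lie on diagonals in $I_n$.

In the lower-left block use coordinates $x=d-a$ and $y=b+1$, so that $\ell_t=d-t=x+y-1$. For $N=1,2,4,\dots$, consider the disjoint rectangles
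$$Q_N=\{N\le x<2N,\ 2^{-L}N\le y<2N\},\qquad Q_N'=\{N\le y<2N,\ 2^{-L}N\le x<N\},$$
intersected with the block. Both lie on diagonals in $I_N$. Use their transposes in the upper-right block. Let $X'$ be the restriction of $X$ to the union of these rectangles and the two diagonal blocks.

An omitted entry has $\min(x,y)<2^{-L}\max(x,y)\le2^{-L}\ell_t$. So at most a fraction $2^{1-L}$ of each diagonal is omitted. Since $R$ is Toeplitz,
$$|\langle R,X-X'\rangle|\le2^{(1-L)/2}\|R\|_F .$$

The $Q_N$ have disjoint row sets, and each column meets at most $L+1$ of them. For rank-one $X$, Cauchy–Schwarz therefore gives $\sum_N\|X|_{Q_N}\|_*\le\sqrt{L+1}\,\|X\|_*$. The singular value decomposition extends this to all $X$. The other three families of rectangles obey the same bound, and each diagonal block has nuclear norm at most $\|X\|_*$.

Lemma 7 now gives $\|PX'\|_{\mathcal A}\le C\sqrt{rL}$. Also $\|PX'\|_F\le1$ and $\langle R,X'\rangle=\langle R,PX'\rangle$. Apply Lemma 6 with $m=rL$.

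(b) We have $G_r(R)\le G_r(R_+)+\|R_-\|_F$. Choose a PSD matrix $X$ of rank at most $r$ with $\|X\|_F\le1$ and $\langle R,X\rangle=G_r(R_+)$. Put
$$Y=\frac1d\sum_tX[t]J_t=\frac1d\sum_\zeta c_\zeta\Gamma(\zeta).$$
Then $\|Y\|_F\le\|PX\|_F\le1$. Since $\|\Gamma(\zeta)\|_F=d$, Lemma 4 gives $\|Y\|_{\mathcal A}\le\sqrt r$. By Lemma 6, $\langle R,Y\rangle\le\sqrt2\,g_r(R)$.

On the other hand, with $\circ$ the entrywise product,
$$\langle R,Y\rangle=\tfrac12\langle R,X\rangle+\langle R,X\circ K\rangle,\qquad K_{ab}=\tfrac12-\tfrac{|a-b|}d .$$
The matrix $K$ is PSD, because $\frac12-|x|=\frac4{\pi^2}\sum_{j=1,3,5,\dots}j^{-2}\cos(\pi jx)$ on $[-1,1]$. By the Schur product theorem $X\circ K$ is PSD, and its Frobenius norm is at most $1/2$. So $\langle R,X\circ K\rangle\ge-\frac12\|R_-\|_F$. Hence $G_r(R_+)\le2\sqrt2\,g_r(R)+\|R_-\|_F$. ∎

**Proof of Theorem 2(b),(c).** Let $S_j$ be the matrix of Theorem 2(a) for rank parameter $j$. The first $(C_0+1)j$ singular values of $T-S_j$ are at most $C_0\sigma_{j+1}$. For $i>j$ we have $\sigma_{i+C_0j}(T-S_j)\le\sigma_i$. Thus, with $C_1=(C_0+1)C_0^2$,
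$$\|T-S_j\|_F^2\le\tau_j^2+C_1j\sigma_{j+1}^2. \tag{3}$$

Put $\Delta=k\sigma_{2k+1}^2$, so that $\Delta\le\tau_k^2-\tau_{2k}^2$. If $\Delta=0$, take $S=T$. Otherwise put $R=T-S_{2k}$, $s=2C_0k$ and $r=\kappa s$, where $\kappa$ is a large absolute integer fixed below.

For (b) put $L=\lceil\log(2/\varepsilon)\rceil$. For (c) put $L=1$ and $\varepsilon=0$. Let $M=C_0(s+rL)$, which is $O(kL)$. Suppose for contradiction that
$$\|T-S\|_F^2>(1+\varepsilon)\tau_k^2\quad\text{for all }S\in\mathcal T_M. \tag{4}$$

*A lower bound on $G_r(R)$.* For $s\le j<s+r$ we have $S_j\in\mathcal T_M$. So (3) and (4) give $C_1j\sigma_{j+1}^2>\tau_k^2-\tau_j^2\ge\Delta$. Since $\sigma_i(R)\ge\sigma_{i+s}$,
$$G_r(R)^2\ge\sum_{j=s}^{s+r-1}\frac{\Delta}{C_1j}\ge\frac\Delta{C_1}\ln(1+\kappa). \tag{5}$$

*An upper bound on $G_r(R)$.* By (3), $\|R\|_F^2\le\tau_k^2+2C_1\Delta$. By (2) and (4), $\|R\|_F^2-g_{rL}(R)^2>(1+\varepsilon)\tau_k^2$. Together these give
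$$g_{rL}(R)^2+\varepsilon\tau_k^2\le2C_1\Delta .$$

In case (b) it follows that $2^{-L}\|R\|_F^2\le\frac\varepsilon2(\tau_k^2+2C_1\Delta)\le2C_1\Delta$. Proposition 8(a) then gives $G_r(R)^2\le C\Delta$.

In case (c), $R$ is a PSD matrix minus a Hermitian matrix of rank at most $s$. So it has at most $s$ negative eigenvalues, and $\|R_-\|_F^2\le sC_0^2\sigma_{2k+1}^2=2C_0^3\Delta$. Proposition 8(b) gives $G_r(R)^2\le C\Delta$.

In both cases $C$ does not depend on $\kappa$. For large enough $\kappa$ this contradicts (5). ∎

## 5. The algorithm

The factor $k^2$ in [1] comes from a union bound over sets of frequencies. We avoid it with a restricted isometry property that holds for *all* low-rank matrices, as in Liu's work on Pauli measurements [14]. This is possible because the non-Toeplitz component of $T$ is known to be zero without any queries.

### 5.1 Sampling

Let $H=\sum_{|t|<d}1/\ell_t=O(\log d)$. Draw $t_1,\dots,t_m$ independently with $\Pr[t_i=t]=1/(H\ell_t)$, and define
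$$\hat PX=\frac Hm\sum_iX[t_i]J_{t_i}.$$
Then $\mathbb E\hat P=P$. Computing $\hat PT$ takes one query on each sampled diagonal. Define a seminorm $\mathcal N$ by
$$\mathcal N(X)^2=\|X-PX\|_F^2+\frac Hm\sum_i|X[t_i]|^2=\langle(I-P+\hat P)X,X\rangle .$$
We have $\mathbb E\,\mathcal N(X)^2=\|X\|_F^2$. Since $T=PT$, the queries determine $\mathcal N(T-B)$ for every matrix $B$.

**Lemma 9.** If $m\ge Cq_0$, then with probability at least $0.99$,
$$\big|\mathcal N(X)^2-\|X\|_F^2\big|\le\tfrac14\|X\|_F^2\quad\text{whenever }\operatorname{rank}X\le4k. \tag{6}$$

*Proof.* Let $\mathcal F$ be the set of coefficient vectors $c$ from Lemma 4, over all $X$ with rank at most $4k$ and $\|X\|_F=1$. Each has $\|c\|_1\le\sqrt{4k}$. Let $\xi=\sqrt H(\zeta^{-t})_\zeta$, with $t$ sampled as above. Then $|\langle c,\xi\rangle|^2=H|X[t]|^2$, which has mean $\|PX\|_F^2\le1$. The deviation of its empirical mean is exactly $\mathcal N(X)^2-\|X\|_F^2$. Apply Fact B with $N=2d$, $K^2=H$, $s=4k$ and a small constant $\gamma$. ∎

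**Proposition 10.** For every $m'\ge1$, using $O(q_0)+m'$ non-adaptive queries, one can find a Toeplitz matrix $\hat T$ such that, with probability at least $0.97$,
$$\|\hat T-T\|\le\frac{C\log d}{\sqrt{m'}}\,\tau_k .$$

*Proof. Stage 1.* Take $m=\lceil Cq_0\rceil$ samples. By Lemma 9 and Markov's inequality, with probability at least $0.98$ both (6) and $\mathcal N(T-T_k)\le10\tau_k$ hold. Let $B$ minimize $\mathcal N(T-B)$ over all matrices of rank at most $k$. A minimizer exists by (6). Then
$$\|B-T_k\|_F\le\tfrac2{\sqrt3}\,\mathcal N(B-T_k)\le\tfrac4{\sqrt3}\,\mathcal N(T-T_k)\le24\tau_k .$$
So $F=T-B$ satisfies $\|F\|_F\le25\tau_k$.

*Stage 2.* Form $\hat P'$ from $m'$ fresh samples $t_i$, and put $\hat T=PB+\hat P'F$. Then $\hat T-T=(\hat P'-P)F$. Condition on Stage 1, and define
$$Y_\zeta=\frac H{m'}\sum_iF[t_i]\zeta^{-t_i}.$$
By Lemma 4, every matrix $X$ satisfies $\langle\hat T-T,X\rangle=\sum_\zeta\bar c_\zeta(Y_\zeta-\mathbb EY_\zeta)$. Duality of the spectral and nuclear norms gives $\|\hat T-T\|\le\max_\zeta|Y_\zeta-\mathbb EY_\zeta|$.

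Symmetrize with random signs, and apply the maximal inequality for $2d$ subgaussian sums conditionally on the $t_i$. Since $H\,\mathbb E|F[t_i]|^2=\|PF\|_F^2$, this gives
$$\mathbb E\|\hat T-T\|\le C\sqrt{\log d}\;\frac H{m'}\,\mathbb E\Big(\sum_i|F[t_i]|^2\Big)^{1/2}\le C\sqrt{\frac{H\log d}{m'}}\,\|F\|_F .$$
Markov's inequality, with failure probability $0.01$, completes the proof. ∎

### 5.2 Rounding

**Lemma 11.** Suppose $\|\hat T-T\|\le\eta$. Let $X$ and $S$ have rank at most $r$, with $\|\hat T-X\|_F\le\|\hat T-S\|_F$.

- (a) $\|T-X\|_F\le\|T-S\|_F+\sqrt{8r}\,\eta$.
- (b) If $r\ge2k$ and $\|T-S\|_F^2\le\tau_{2k}^2+\beta$ with $\beta\ge0$, then $\|T-X\|_F^2\le\tau_k^2+3\beta+256r^2\eta^2/k$.

*Proof.* Put $D=\|X-S\|_F$. Expanding the hypothesis gives
$$\|T-X\|_F^2-\|T-S\|_F^2\le2\operatorname{Re}\langle\hat T-T,X-S\rangle\le2\sqrt{2r}\,\eta D. \tag{7}$$
Part (a) follows because $D\le\|T-X\|_F+\|T-S\|_F$.

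For (b), put $\sigma=\sigma_{2k+1}$ and $u=\|T-X\|_F^2-\tau_{2k}^2$. We may assume $u\ge0$. Every $Y$ of rank at most $r$ satisfies
$$\|T-Y\|_F^2-\tau_{2k}^2\ge\|Y-T_{2k}\|_F^2-2\sqrt{2r}\,\sigma\|Y-T_{2k}\|_F\ge\tfrac12\|Y-T_{2k}\|_F^2-4r\sigma^2 .$$
Applying this to $X$ and to $S$ gives $D^2\le4u+4\beta+32r\sigma^2$. With $\theta=k/(64r)$, inequality (7) gives
$$u\le\beta+\theta D^2+\frac{2r\eta^2}{\theta}\le\frac u2+\frac{3\beta}2+\frac{k\sigma^2}2+\frac{128r^2\eta^2}k .$$
Rearrange, and use $\tau_{2k}^2+k\sigma^2\le\tau_k^2$. ∎

**Proof of Theorem 1.** Compute $\hat T$ by Proposition 10, and let $\eta$ be its error bound.

*(a), (b).* Let $r\ge2k$ be the rank bound of Theorem 2(c) or 2(b), respectively, applied with $2k$ in place of $k$. Then some $S\in\mathcal T_r$ has $\|T-S\|_F^2\le\tau_{2k}^2+\varepsilon\tau_k^2$. Output a minimizer $X$ of $\|\hat T-X\|_F$ over $\mathcal T_r$. With $m'=\lceil Cr^2\log^2d/(k\varepsilon)\rceil$, Lemma 11(b) gives $\|T-X\|_F^2\le(1+4\varepsilon)\tau_k^2$. Replace $\varepsilon$ by $\varepsilon/2$.

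*(c).* Take $m'=\lceil Ck\log^2d/\varepsilon^2\rceil$ and output $\hat T_k$. Apply Lemma 11(a) with $S=T_k$.

*(d).* Take $m'=\lceil C\log^2d/\delta^2\rceil$ and output a minimizer $X$ of $\|\hat T-X\|$ over $\mathcal T_{C_0k}$. By Theorem 2(a), $\|T-X\|\le C_0\sigma_{k+1}+2\eta$. ∎

**Remark (polynomial time).** Stage 1 can be replaced by singular value projection [15] on the same samples. Start from $B^{(0)}=0$, and let $B^{(i+1)}$ be a best rank-$k$ approximation of $W=PB^{(i)}+\hat P(T-B^{(i)})$.

Put $D_i=B^{(i)}-T_k$. Optimality gives $\|D_{i+1}\|_F^2\le2\operatorname{Re}\langle W-T_k,D_{i+1}\rangle$, and
$$W-T_k=(I-P+\hat P)(T-T_k)-(\hat P-P)D_i .$$
Bound the first term by Cauchy–Schwarz for $\mathcal N$, and the second by polarizing (6). This gives $\|D_{i+1}\|_F\le\frac12\|D_i\|_F+23\tau_k$. So if an additive error $\delta\|T\|_F$ is allowed, Theorem 1(c) needs only $O(\log(2/\delta))$ singular value decompositions and no further queries.

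## 6. Lower bounds

**Proof of Theorem 3(a).** We use a lacunary example, as in Paley's inequality. Let $p=\lfloor\log(1/\varepsilon)\rfloor$. Let $T$ have ones on both diagonals of length $3k2^j$ for each $0\le j<p$, and zeros elsewhere. Then $\|T\|_F^2\le6k/\varepsilon$. Each of the last $k$ rows contains $p$ ones, so $\tau_k^2\le\|T\|_F^2-kp$.

Let $Q$ be the indicator matrix of the middle thirds of these diagonals. In the corner coordinates of Section 4, the $j$-th middle third has $x,y\in(k2^j,k2^{j+1}]$. These ranges are disjoint and lie in $[1,d/3]$. So $Q$ is a partial permutation matrix.

Every $Y\in\mathcal T_r$ therefore satisfies $|\langle T,Y\rangle|=3|\langle Q,Y\rangle|\le3\sqrt r\,\|Y\|_F$. If $S\in\mathcal T_r$ meets the guarantee, then (2) gives
$$\|T\|_F^2-9r\le(1+3\varepsilon)\tau_k^2\le\|T\|_F^2-kp+18k .$$
Hence $r\ge k(p-18)/9$. ∎

The gap between $k/\varepsilon$ and $k/\varepsilon^2$ in part (b) parallels the one found by Price and Woodruff for sparse recovery [16]. The proof uses Assouad's method.

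**Proof of Theorem 3(b),(c).**

*The noise.* Let $\Xi_0$ be real symmetric Toeplitz with independent standard Gaussians in its first column. With probability at least $0.99$,
$$\|\Xi_0\|_F\le Cd\qquad\text{and}\qquad\|\Xi_0\|\le\beta:=C\sqrt{d\log d}.$$
The first bound is Markov's inequality. For the second, Lemma 4 bounds $\|\Xi_0\|$ by the largest modulus of $2d$ Gaussian sums, each of variance $O(d)$.

For symmetric inputs put $\Xi=\Xi_0$ and $\nu=1$. For PSD inputs put $\Xi=\Xi_0+\beta I$ and $\nu=\log d$. On the event above, $\|\Xi\|\le2\beta$ and $\|\Xi\|_F^2\le\Phi:=C\nu d^2$. In the second case $\Xi$ is also PSD.

The input is $T=M+\Xi$, where $M=M(s)$ is a PSD Toeplitz matrix depending on a uniformly random sign vector $s$. With probability at least $0.65$, the event above holds and the algorithm succeeds. Call this the good event.

*The information bound.* Suppose that flipping one sign changes each entry of $M$ by at most $\mu$. Suppose also that, on the good event, at least $90\%$ of the signs can be decoded correctly from the output. We claim that the number of queries $q$ is $\Omega(\mu^{-2})$.

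Each query to a new value of $|t|$ carries fresh unit Gaussian noise. By the chain rule, the transcripts for two neighbouring sign vectors have Kullback–Leibler divergence at most $q\mu^2/2$. By Pinsker's inequality, each sign is decoded wrongly with probability at least $\frac12-\frac14\mu\sqrt q$. The expected fraction of wrong signs is at most $0.45$, so $\mu\sqrt q\ge0.2$. This proves the claim.

*Reduction for (b).* Both constructions below have $\operatorname{rank}M\le2k\le\sqrt d$ and $y:=\|M-M_k\|_F\le\sqrt\Phi$. Work on the good event. For any $Y$ of rank at most $\sqrt d$, the assumption on $d$ gives
$$|\langle\Xi,M-Y\rangle|\le2\beta(2\sqrt d)^{1/2}\|M-Y\|_F\le\varepsilon\sqrt\Phi\,\|M-Y\|_F .$$
We have $\|T-M_k\|_F^2\le4\Phi$, and the output satisfies $\|T-X\|_F^2\le(1+3\varepsilon)\|T-M_k\|_F^2$. In particular $\|M-X\|_F\le5\sqrt\Phi$. Expand both squares and cancel $\|\Xi\|_F^2$ to get
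$$\|M-X\|_F^2\le y^2+24\varepsilon\Phi. \tag{8}$$

For $1\le j\le k$, let $\Pi_j$ have entries $\frac2d\cos\frac{2\pi j(a-b)}d$. These are mutually orthogonal Toeplitz projections of rank two. We use $k/2$ signs.

*Output rank at most $\sqrt d$.* Take $M=h\sum_{j\le k/2}(1+s_j)\Pi_j$ with $h^2=240\varepsilon\Phi/k$. Then $y=0$. Decode $s_j$ as the sign of $\operatorname{Re}\langle X,\Pi_j\rangle-2h$.

By Bessel's inequality, each wrong sign contributes at least $2h^2$ to $\|M-X\|_F^2$. By (8), at most $k/20$ signs are wrong. Here $\mu=4h/d$, so $q=\Omega(k/(\varepsilon\nu))$.

*Output rank at most $k$.* Take $h^2=\Phi/k$, $\theta=120\varepsilon$ and
$$M=h\sum_{j\le k/2}\big[(1+\theta s_j)\Pi_{2j-1}+(1-\theta s_j)\Pi_{2j}\big]=h(1+\theta)\Pi_++h(1-\theta)\Pi_- ,$$
where $\Pi_\pm$ are projections of rank $k$. Then $y^2=kh^2(1-\theta)^2\le\Phi$.

Let $\Pi$ be a rank-$k$ orthogonal projection whose range contains that of $X$. Put $u=k-\operatorname{tr}\Pi\Pi_+$, so that $\operatorname{tr}\Pi\Pi_-\le u$. Then
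$$\|M-X\|_F^2\ge\|M\|_F^2-\operatorname{tr}\Pi M^2\ge y^2+4\theta h^2u ,$$
and (8) gives $u\le k/20$.

Decode $s_j$ as the sign of $\operatorname{tr}\Pi(\Pi_{2j-1}-\Pi_{2j})$. The quantity $(k-\operatorname{tr}\Pi\Pi_+)+\operatorname{tr}\Pi\Pi_-$ is at most $2u$. Each $j$ contributes a nonnegative amount to it, and each wrongly decoded $j$ contributes at least $2$. So at most $k/20$ signs are wrong. Here $\mu=8\theta h/d$, so $q=\Omega(k/(\varepsilon^2\nu))$.

*Part (c).* Use the PSD noise and a single sign. Take $M=h(1+s)\mathbf 1\mathbf 1^{\mathsf T}/d$ with $h=3(4\alpha\beta+\delta\sqrt\Phi)$. On the good event $\sigma_{k+1}\le\|\Xi\|\le2\beta$, so
$$\|M-X\|\le2\beta+2\alpha\beta+\delta(2h+\sqrt\Phi)<h .$$
Since $\|M\|\in\{0,2h\}$, comparing $\|X\|$ with $h$ reveals $s$. Here $\mu=2h/d$, so $\mu^2=O((\alpha^2/d+\delta^2)\log d)$. The information bound completes the proof. ∎
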